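\documentclass[11pt,a4paper]{article}
\usepackage[a4paper,text={150mm,240mm},centering]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\HM}{\tfrac12\M}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vz}{\mathbf{z}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vk}{\mathbf{k}}
\newcommand{\vn}{\mathbf{n}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\free}{{\rm free}}
\newcommand{\Banach}{\mathscr{B}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Hi}{\mathcal{H}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\past}{past}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
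\newenvironment{proof}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Proof:}]}{\hfill$\Box$\end{trivlist}}
\newenvironment{remarks}[1][Remarks:]{\begin{trivlist}\item[\hskip\labelsep{\bfseries #1}]}{\end{trivlist}}

\title{The exact growth rate for singular light cone interactions of scalar particles in 1+3 dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study the multi-time integral equation for two Klein-Gordon particles coupled by a delta distribution on the light cone. For massive particles, Lienert and N\"oth constructed solutions whose growth in time is bounded by a Gaussian. We determine the true growth. For all masses and every real or complex coupling constant, the equation is uniquely solvable in the space with weight $e^{\gamma(x^0+y^0)}$, $\gamma>0$, if and only if $\gamma$ exceeds a threshold which we give in closed form. Smooth, compactly supported Cauchy data attain this rate, and polynomial weights never suffice. The reason is that the integral operator can be diagonalized exactly at fixed total momentum. We also prove well-posedness for square integrable Cauchy data of the natural regularity, with the same optimal rate, and an exponential bound for $N$ particles.
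\end{abstract}

\section{Introduction}

\subsection{Motivation}

This paper determines how fast the solutions of
\be
\psi(x,y)=\psi^\free(x,y)+\frac{\lambda}{4\pi}\int d^4x'\,d^4y'\;G_1(x-x')\,G_2(y-y')\,\delta((x'-y')^2)\,\psi(x',y')
\label{eq:inteq}
\ee
grow in time. The unknown $\psi$ is a multi-time wave function of two scalar particles with masses $m_1,m_2\geq0$. It is defined on $(\HM)^2$, where $\HM=[0,\infty)\times\R^3$, and this set is also the domain of integration. $G_j$ denotes the retarded Green's function of $\Box+m_j^2$. In the physical problem, $\psi^\free$ solves the Klein-Gordon equation in each variable and carries the Cauchy data.

Eq.\ \eqref{eq:inteq} is a covariant model in which a fixed number of particles interact without a mediating field. No conserved norm is known for it, so its existence theory rests on weighted norms. The choice of weight has physical content, since it says whether the interaction produces runaway solutions and on which time scale. The weight available so far for massive particles grows like $e^{\alpha t^2/2}$, which leaves these questions open.

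We answer them. For $\lambda>0$, the weight $e^{\gamma(x^0+y^0)}$ with $\gamma>0$ is admissible precisely if $\gamma>\gamma_*$, where
\be
\gamma_*=\frac12\sqrt{\max\Big\{0,\;\frac{\beta^2}{\beta+m_1m_2}-(m_1-m_2)^2\Big\}},\qquad \beta:=\frac{\lambda}{16\pi}.
\label{eq:gammareal}
\ee
In particular, particles of equal mass are exponentially unstable at every positive coupling. We also treat complex $\lambda$. This is of interest because, in the Dirac version of \eqref{eq:inteq}, the Schr\"odinger limit requires a factor $i$ in front of the interaction \cite{probability}.

\subsection{Previous works}

Equations of the type \eqref{eq:inteq} were proposed by Lienert \cite{direct}. Lienert and Tumulka solved them for bounded and weakly singular interaction kernels \cite{mtve,curved}, and Lienert and N\"oth treated Dirac particles with regular kernels \cite{dirac}.

The closest work is that of Lienert and N\"oth on \eqref{eq:inteq} itself \cite{LN}; see also \cite{noeth}. For $\lambda>0$ they prove existence and uniqueness in sup norms with weight $g(x^0)g(y^0)$. Their main theorem \cite[Thm.\ 3.3]{LN} covers arbitrary masses, with $g(t)=(1+\alpha t^2)e^{\alpha t^2/2}$ and $\alpha$ large enough. For zero masses they can take $g(t)=e^{\gamma t}$ with $\gamma>\sqrt{\lambda/8\pi}$. They also treat $N$ particles, and they ask for a theory based on $L^2$ norms in the space variables. We know of no later improvement of these bounds and of no earlier lower bound.

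Our method has several precedents. The Bethe-Salpeter equation with Feynman propagators and massless exchange was solved by Wick and Cutkosky \cite{wick,cutkosky} through its relation to the hydrogen atom. The spectral theory of $|\vz|(-\nabla^2+\kappa^2)$ which we use, including the generating function of its eigenfunctions, goes back to Fock and Schwinger \cite{fock,schwinger}. Two-particle models confined to one sheet of the light cone have been quantized with the algebra $\mathfrak{so}(2,1)$, see \cite{dst}, and the special causal geometry of a single sheet is exploited in \cite{probability}. The Bessel transform which couples the two sheets below is, up to scaling and exponential factors, the inversion operator studied by Kobayashi and Mano \cite{km}. We prove the properties of these operators that we need. What is new here is the reduction of \eqref{eq:inteq} to them, the resulting spectrum, and the consequences for the time evolution.

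\subsection{Overview of the paper}

Sec.\ \ref{sec:formulation} defines the integral operator and separates off the total momentum. The results are stated in Sec.\ \ref{sec:results}. Thm.\ \ref{thm:bounds} is an elementary exponential bound, and Thm.\ \ref{thm:spectrum} gives the spectrum at fixed total momentum. The main result is Thm.\ \ref{thm:main}, which identifies the admissible weights. Thm.\ \ref{thm:L2} concerns square integrable solutions, Thm.\ \ref{thm:N} concerns $N$ particles, and Thm.\ \ref{thm:nocutoff} concerns the equation without a cutoff in time. All proofs are collected in Sec.\ \ref{sec:proofs}. Sec.\ \ref{sec:conclusions} lists what remains open.

\section{Precise formulation of the problem}
\label{sec:formulation}

Throughout, $\lambda\in\CC\setminus\{0\}$ and $\beta=\lambda/16\pi$. We write $\M=\R^4$, $x\cdot y=x^0y^0-\vx\cdot\vy$, and $V$ for the open forward cone. We use the coordinates
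\[
X=\tfrac12(x+y),\qquad z=x-y,\qquad \psi(X;z):=\psi(x,y).
\]
Functions on $(\HM)^2$ are extended by zero to $\M^2$. Let $\nu$ be the measure $\delta(z^2)\,d^4z/4\pi$. It equals $d^3\vz/(8\pi|\vz|)$ on each of the sheets $z^0=\pm|\vz|$. The Green's functions are the measures
\[
G_0(x)=\frac{\delta(x^0-|\vx|)}{4\pi|\vx|},\qquad G_j=G_0+1_VF_j,\qquad F_j(x)=-\frac{m_j}{4\pi}\frac{J_1(m_j\sqrt{x^2})}{\sqrt{x^2}}\quad(j=1,2).
\]
They satisfy $G_j=(\delta-m_j^2G_j)*G_0$, and $|F_j|\leq m_j^2/8\pi$ on $\overline V$.

\paragraph{Definition of the massless operator $A_0$.}
Put $v=X-X'$ and $w=z-z'$, so that $x-x'=v+w/2$ and $y-y'=v-w/2$. On $v^0>0$,
\[
G_0(v+w/2)\,G_0(v-w/2)=\frac1{8\pi^2}\,\delta(v\cdot w)\,\delta(v^2+w^2/4).
\]
This vanishes for timelike $w$. For spacelike $w$ let $\rho=|\vw|$, $\vn=\vw/\rho$ and $\theta=w^0/\rho$. Evaluating the two delta distributions gives
\begin{gather}
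(A_0\psi)(X;z)=\frac{\lambda}{16\pi^2}\int d\nu(z')\,\frac{1_{w^2<0}}{\rho}\int_{\rho/2}^\infty d\tau\int_0^{2\pi}d\varphi\;\psi(X-v;z'),\label{eq:A0}\\
v=\Big(\tau,\;\theta\tau\,\vn+\sqrt{(1-\theta^2)(\tau^2-\rho^2/4)}\;\mathbf e_\varphi\Big),\nonumber
\end{gather}
where $\mathbf e_\varphi$ runs through the unit circle orthogonal to $\vn$.

\paragraph{Definition of $A$.}
For general masses we set
\be
A=(1-m_1^2\,G_1*_x)(1-m_2^2\,G_2*_y)\,A_0,
\label{eq:A}
\ee
and we read \eqref{eq:inteq} as $\psi=\psi^\free+A\psi$ at every point. The function $A\psi$ is a density of the measure $(G_1\otimes G_2)*(\lambda\psi\,d^4X\,d\nu)$. The formulas in \cite{LN} compute the same density by evaluating the delta distributions in another order.

For each $(x,y)$, the functional $\psi\mapsto(A\psi)(x,y)$ is a measure on $\past(x)\times\past(y)$. It only sees $\psi(\,\cdot\,;z')$ for $\nu$-almost every $z'$, and $A$ commutes with translations in $X$.

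\paragraph{Function spaces.}
For $\gamma>0$, let $\Banach_\gamma$ and $\Banach_\gamma(\M^2)$ consist of the Borel functions on $(\HM)^2$ and on $\M^2$, respectively, for which
\[
\|\psi\|_\gamma=\sup_{x,y}\,e^{-\gamma(x^0+y^0)}|\psi(x,y)|<\infty.
\]
If such a $\psi$ is continuous in $X$ for each $z$, then $A\psi$ is continuous on $\{x\neq y\}$. Indeed, for $z\neq0$ the set $\{z':w^2=0\}$ is $\nu$-null and the factor $1/\rho$ in \eqref{eq:A0} is locally uniformly integrable, while the measures $G_j$ in \eqref{eq:A} have no atoms. At $x=y$, the limits of $A\psi$ along the two sheets can differ. For this reason we use Borel functions instead of the closure of the Schwartz functions used in \cite{LN}.

\paragraph{Separation of the total momentum.}
Let $\Y=L^\infty(\nu)$. For $P\in\CC^4$ with $\Re P\in V$ define $T_P:\Y\to\Y$ by
\[
A\big(e^{P\cdot X}f(z)\big)=e^{P\cdot X}\,(T_Pf)(z).
\]
The kernel of $A$ is supported in $X-X'\in\overline V$. Hence Thm.\ \ref{thm:bounds} below shows that $T_P$ is bounded and holomorphic in $P$. For the Laplace transform $\widehat\psi(P)=\int e^{-P\cdot X}\psi(X;\,\cdot\,)\,d^4X$, Fubini's theorem gives $\widehat{A\psi}(P)=T_P\widehat\psi(P)$ whenever the integral converges absolutely and uniformly in $z$. Explicitly,
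\be
(T_Pf)(z)=\lambda\int B_P(z-z')f(z')\,d\nu(z'),\qquad B_P(w)=\int G_1(u+w)\,G_2(u)\,e^{-P\cdot(u+w/2)}\,d^4u.
\label{eq:TP}
\ee
It suffices to know $B_P$ almost everywhere, because $(z,z')\mapsto z-z'$ is a submersion at all non-parallel pairs of null vectors. By \eqref{eq:TP}, $T_{\Lambda P}$ is isometrically conjugate to $T_P$ for every restricted Lorentz transformation $\Lambda$. Moreover, $T_P$ is symmetric for the bilinear form
\be
\langle h,f\rangle=\int h(-z)f(z)\,d\nu(z),\qquad h\in L^1(\nu)\cap\Y,\ f\in\Y.
\label{eq:form}
\ee
We abbreviate $T_\sigma=T_{(\sigma,\mathbf 0)}$.

\section{Results}
\label{sec:results}

\subsection{The two-particle case}

Set $M_j(\gamma)=1+m_j^2/\gamma^2+m_j^4/\gamma^4$.

\begin{theorem}[Exponential bound and unconditional uniqueness.]
\label{thm:bounds}
For every $\gamma>0$, the operator $A$ is bounded on $\Banach_\gamma$ and on $\Banach_\gamma(\M^2)$, with
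\be
\|A\|\leq\frac{|\lambda|}{16\pi\gamma^2}\,M_1(\gamma)M_2(\gamma).
\label{eq:normA}
\ee
For every locally bounded Borel function $\psi^\free$ on $(\HM)^2$, Eq.\ \eqref{eq:inteq} has exactly one locally bounded Borel solution.
\end{theorem}

We call this function \emph{the solution} for $\psi^\free$. To find its growth we need the spectrum of $T_P$. Square roots are principal, and $\Re\sqrt s=0$ for $s\leq0$. For $s\in\CC\setminus(-\infty,0]$ and $n\geq1$ let
\[
\Delta=\sqrt{s+(m_1+m_2)^2}\,\sqrt{s+(m_1-m_2)^2},\qquad q=\frac{2m_1m_2}{s+m_1^2+m_2^2+\Delta},
\]
so that $|q|<1$, and let
\be
\mu_n^\pm(s)=\frac{\beta\,(1\pm q^n)}{n\,\Delta}=\frac{\beta}{\pi n}\int_0^\pi\frac{(1\pm\cos n\varphi)\,d\varphi}{s+m_1^2+m_2^2-2m_1m_2\cos\varphi}.
\label{eq:mu}
\ee
The second equality is the Fourier expansion of the Poisson kernel.

\begin{theorem}[Spectrum at fixed total momentum.]
\label{thm:spectrum}
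For $\Re P\in V$, the operator $T_P$ is compact, and its spectrum is $\{0\}\cup\{\mu_n^+(P^2),\mu_n^-(P^2):n\geq1\}$.
\end{theorem}

Call a sign $\pm$ \emph{admissible} if $|\beta\pm m_1m_2|>m_1m_2$. By the parallelogram law, at least one sign is admissible. Define
\be
s_\pm=\frac{\beta^2}{\beta\pm m_1m_2}-(m_1\mp m_2)^2,\qquad \gamma_*=\frac12\max_{\pm\text{ admissible}}\Re\sqrt{s_\pm}.
\label{eq:gammastar}
\ee
For $\lambda>0$ this reduces to \eqref{eq:gammareal}; see Sec.\ \ref{sec:zeros}. We can now state the main result.

\begin{theorem}[Optimal growth rate.]
\label{thm:main}
Let $m_1,m_2\geq0$ and $\lambda\in\CC\setminus\{0\}$.
\begin{enumerate}
\item[(a)] If $\gamma>\gamma_*$, then for every $\psi^\free\in\Banach_\gamma$ the solution lies in $\Banach_\gamma$, and $\|\psi\|_\gamma\leq C_\gamma\|\psi^\free\|_\gamma$.
\item[(b)] If $0<\gamma\leq\gamma_*$, there is a $\psi^\free\in\Banach_\gamma$ whose solution is not in $\Banach_\gamma$.
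\item[(c)] If $\gamma_*>0$, there is a solution $\psi^\free$ of the free Klein-Gordon equations with Cauchy data in $C_c^\infty(\R^6)$ such that
\[
\int e^{-\gamma(x^0+y^0)}|\psi(x,y)|\,d^4x\,d^4y=\infty\qquad\text{for all }\gamma<\gamma_*.
\]
\item[(d)] Even if $\gamma_*=0$, there is a continuous $\psi^\free$ vanishing at infinity whose solution is not bounded by any polynomial in $x^0+y^0$.
\end{enumerate}
\end{theorem}

\begin{remarks}
\begin{enumerate}
\item \emph{Comparison with \cite{LN}.} For $\lambda>0$ and all masses, $\gamma_*\leq\sqrt{\lambda/64\pi}$, with equality for $m_1=m_2=0$. So the known massless threshold $\sqrt{\lambda/8\pi}$ improves as well. Since $\psi(x,y)$ depends only on $\psi^\free$ in $\past(x)\times\past(y)$, part (a) extends to every weight $g(x^0)g(y^0)$ for which $e^{-\gamma t}g(t)$ is comparable to an increasing function. This includes the Gaussian weight of \cite{LN} for \emph{every} $\alpha>0$.
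\item \emph{Stability.} One has $\gamma_*=0$ if and only if $\lambda$ is real and
\be
\lambda\leq16\pi\max\{m_1,m_2\}\,|m_1-m_2|.
\label{eq:stable}
\ee
Every non-real coupling is therefore exponentially unstable.
\item \emph{Other norms.} The solution in (c) is supported in $|\vx|\leq r_0+x^0$, $|\vy|\leq r_0+y^0$ for some $r_0$. So (c) excludes a rate below $\gamma_*$ in every spatial $L^p$ norm.
\end{enumerate}
\end{remarks}

We turn to square integrable solutions. The operator $A$ cannot be bounded for a weighted $L^\infty_tL^2_\vx$ norm. Localizing a test function to $|z^2|<\varepsilon$ makes that norm tend to zero without changing $A\psi$. The usual half derivative of the Klein-Gordon Hilbert space removes this obstruction. Let
\[
\Hi=\bigoplus_{a,b\in\{0,1\}}H^{1/2-a}(\R^3)\otimes H^{1/2-b}(\R^3),\qquad \psi[t_1,t_2]=\big(\partial_{t_1}^a\partial_{t_2}^b\psi(t_1,\cdot,t_2,\cdot)\big)_{a,b}.
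\]
Let $\mathscr C$ be the space of all $\psi$ for which $\psi[\,\cdot\,,\cdot\,]:[0,\infty)^2\to\Hi$ is continuous.

\begin{theorem}[Square integrable solutions.]
\label{thm:L2}
Every $\psi\in\mathscr C$ has a trace on the light cone, and through this trace $A$ maps $\mathscr C$ to itself. For every free solution $\psi^\free$ with Cauchy data in $\Hi$, Eq.\ \eqref{eq:inteq} has exactly one solution $\psi\in\mathscr C$. It satisfies $\psi[0,0]=\psi^\free[0,0]$ and
\be
\|\psi[t_1,t_2]\|_\Hi\leq C_\gamma\,e^{\gamma(t_1+t_2)}\,\|\psi[0,0]\|_\Hi\qquad\text{for all }\gamma>\gamma_*.
\label{eq:L2}
\ee
If $\gamma_*>0$, this bound fails for every $\gamma<\gamma_*$.
\end{theorem}

\subsection{The $N$-particle case}

Following \cite{direct,LN}, consider $\psi=\psi^\free+\sum_{i<j}A^{(ij)}\psi$ on $(\HM)^N$, where $A^{(ij)}$ is the two-particle operator in the variables $x_i,x_j$. Let $\Banach_\gamma^{(N)}$ be the space of Borel functions bounded by a multiple of $e^{\gamma(x_1^0+\dots+x_N^0)}$.

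\begin{theorem}[Exponential growth for $N$ particles.]
\label{thm:N}
Let $\gamma>0$. If
\[
\frac{|\lambda|}{16\pi\gamma^2}\sum_{i<j}M_i(\gamma)M_j(\gamma)<1,
\]
then the equation has a unique solution in $\Banach_\gamma^{(N)}$ for every $\psi^\free\in\Banach_\gamma^{(N)}$. Conversely, this conclusion can only hold if $\gamma>\gamma_*(m_i,m_j)$ for all $i<j$.
\end{theorem}

\subsection{On removing the cutoff in time}

The same threshold governs the Poincar\'e invariant equation, in which the integral extends over all of $\M^2$.

\begin{theorem}[The equation without cutoff.]
\label{thm:nocutoff}
If $\gamma>\gamma_*$, then $1-A$ is invertible on $\Banach_\gamma(\M^2)$. If $0<\gamma\leq\gamma_*$, then $\psi=A\psi$ has a nonzero solution in $\Banach_\gamma(\M^2)$ which is continuous on $\{x\neq y\}$.
\end{theorem}

These homogeneous solutions decay exponentially in the past. Hence, when $\gamma_*>0$, the requirement that $\psi-\psi^\free$ tend to zero in the infinite past does not single out a solution.

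\section{Proofs}
\label{sec:proofs}

Constants $C$ may depend on $\lambda$, the masses and the weight. We often use that $\Re\sqrt s=\sqrt{(|s|+\Re s)/2}$ is nondecreasing in $\Re s$. In the rest frame of $\Re P$ one has $P^2=(\sigma+i\omega)^2+|\vk|^2$ with $\sigma^2=(\Re P)^2$. Therefore
\be
\Re\sqrt{P^2}\geq\sqrt{(\Re P)^2}\qquad\text{for }\Re P\in V.
\label{eq:tube}
\ee
We also use the analytic Fredholm theorem \cite{steinberg}. It states that, for a holomorphic family $K(\zeta)$ of compact operators on a domain in $\CC$, either $1-K(\zeta)$ is nowhere invertible or its inverse is meromorphic.

\subsection{Proof of Theorem \ref{thm:bounds}}

The mean of $1/|\vz'|$ over a sphere of radius $\rho$ is at most $1/\rho$. Hence $\int\rho^{-1}e^{-\gamma\rho}\,d\nu(z')\leq1/\gamma$, and \eqref{eq:A0} gives
\[
\|A_0\psi\|_\gamma\leq\frac{|\lambda|}{16\pi\gamma}\,\sup_z\int\frac{e^{-\gamma\rho}}{\rho}\,d\nu(z')\;\|\psi\|_\gamma\leq\frac{|\lambda|}{16\pi\gamma^2}\|\psi\|_\gamma.
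\]
Moreover, $\int e^{-\gamma x^0}\,d|G_j|\leq\gamma^{-2}+m_j^2\gamma^{-4}$. Now \eqref{eq:A} yields \eqref{eq:normA}.

For large $\gamma$ the series $R=\sum_{n\geq0}A^n$ converges in norm. So for each $(x,y)$, the functional $\phi\mapsto(R\phi)(x,y)$ is a complex Radon measure $\varrho_{x,y}$ on $\past(x)\times\past(y)$. The part of this set in $(\HM)^2$ is compact, and the equation restricted to it is closed. On that set, bounded functions belong to $\Banach_\gamma$ for all $\gamma$. Thus $R\psi^\free$ is the unique locally bounded solution. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:spectrum}}

We first take $P=(\sigma,\mathbf 0)$ with $\sigma>0$ and put $s=\sigma^2$. Define
\[
E_1=\frac{s+m_2^2-m_1^2}{2\sigma},\qquad E_2=\frac{s+m_1^2-m_2^2}{2\sigma},\qquad \kappa=\frac{\Delta}{2\sigma},\qquad q_j=\frac{m_j^2}{(\kappa+E_j)^2}.
\]
Direct calculation gives
\be
E_1+E_2=\sigma,\qquad \kappa^2=E_j^2+m_j^2,\qquad q_1q_2=q^2.
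\label{eq:identities}
\ee
These functions are holomorphic for $\Re\sigma>0$. There, \eqref{eq:identities} gives $|\Re\kappa|\geq|\Re E_j|$ for both $j$, so $\Re\kappa$ does not vanish. By continuity,
\be
\Re\kappa\geq|\Re E_j|,\qquad \Re(\kappa+E_j)\geq\Re\sigma.
\label{eq:kappa}
\ee

\subsubsection{The kernel.}

Write $w=(t,\vw)$ and $B_P(w)=e^{-\sigma t/2}b(w)$. Let $\omega_j^2=|\vk|^2+m_j^2$. Since $(\sigma-i\omega_1)^2+\omega_2^2=2\sigma(E_1-i\omega_1)$, the spatial Fourier transform of $b$ for $t>0$ is
\[
\int_0^\infty e^{-\sigma\tau}\,\frac{\sin\omega_1(t+\tau)}{\omega_1}\,\frac{\sin\omega_2\tau}{\omega_2}\,d\tau=\frac{\cos\omega_1t+E_1\,\omega_1^{-1}\sin\omega_1t}{2\sigma\,(|\vk|^2+\kappa^2)}.
\]
Let $W(\vw)=e^{-\kappa|\vw|}/(4\pi|\vw|)$. Comparing Fourier transforms shows that
\be
2\sigma\,b(t,\cdot)=e^{E_1t}\,W-\int_0^te^{E_1(t-\tau)}\,G_1(\tau,\cdot)\,d\tau\qquad(t>0).
\label{eq:b}
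\ee
The last term vanishes for spacelike $w$. Replacing $w$ by $-w$ in $B_P$ exchanges the two masses, and $E_2-\sigma/2=-(E_1-\sigma/2)$. So, for either sign of $t$,
\be
B_P(w)=\frac1{2\sigma}\,e^{(E_1-\sigma/2)t}\,W(\vw)\qquad(w^2<0).
\label{eq:spacelike}
\ee
For $w\in V$ we have $b(w)=\int F_1(w+u)e^{-\sigma u^0}G_2(u)\,d^4u$. Thus $b$ is bounded and smooth on $\overline V$, with polynomially bounded derivatives. By \eqref{eq:b},
\be
(\Box+m_1^2)\,b=0,\qquad(\partial_t-E_1)\,b=-\frac{F_1}{2\sigma}\qquad\text{in }V.
\label{eq:timelike}
\ee

\subsubsection{The action on the two sheets.}

In this subsection $z=(r,\vz)$ and $z'=(r',\vz')$ lie on the upper sheet, so $r=|\vz|$ and $r'=|\vz'|$. For almost all pairs, $z-z'$ is spacelike and $z+z'\in V$. To a pair $\phi=(\phi_1,\phi_2)$ of functions on $\R^3$ we associate the function $\I\phi$ on the cone given by
\[
(\I\phi)(z)=e^{(E_1-\sigma/2)r}\phi_1(\vz),\qquad(\I\phi)(-z)=e^{(E_2-\sigma/2)r}\phi_2(\vz).
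\]
Define
\[
L=r(-\nabla^2+\kappa^2),\qquad(S_j\phi)(\vz)=\frac{m_j^2}{4\pi}\int e^{-E_j(r+r')}J_0\big(m_j\sqrt{2z\cdot z'}\big)\,\phi(\vz')\,\frac{d^3\vz'}{r'}.
\]

\begin{lemma}
\label{lem:reduction}
If $\phi_1,\phi_2$ are polynomials in $(r,\vz)$ times $e^{-ar}$, with $a>\kappa-\sigma/2$, then
\be
T_\sigma\,\I L\phi=\frac\beta\sigma\,\I\begin{pmatrix}1&-S_1\\-S_2&1\end{pmatrix}\phi.
\label{eq:reduction}
\ee
\end{lemma}

\begin{proof}
By symmetry it suffices to compute the first component. Put $\tilde b(w)=e^{-E_1t}b(w)$. By \eqref{eq:TP} and \eqref{eq:spacelike}, the first component of $\I^{-1}T_\sigma\I L\phi$ is
\be
\frac\beta\sigma\,W*(-\nabla^2+\kappa^2)\phi_1+2\beta\int\tilde b(z+z')\,(-\nabla'^2+\kappa^2)\phi_2(\vz')\,d^3\vz'.
\label{eq:twoterms}
\ee
The first term equals $(\beta/\sigma)\phi_1$.

In the second term we move the differential operator onto $\tilde b$. There are no boundary terms, because both factors are Lipschitz at $\vz'=0$ and $a+E_1>0$ by \eqref{eq:kappa}. The first equation in \eqref{eq:timelike} reads $(\nabla^2-\kappa^2)\tilde b=\tilde b_{tt}+2E_1\tilde b_t$. Let $\partial_{r'}$ denote the radial derivative in $\vz'$ of a function of $z+z'$. The chain rule then gives
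\[
(\nabla'^2-\kappa^2)\big[\tilde b(z+z')\big]=2\Big(\partial_{r'}+E_1+\frac1{r'}\Big)\big[\tilde b_t(z+z')\big].
\]
By the second equation in \eqref{eq:timelike}, $\tilde b_t=-e^{-E_1t}F_1/2\sigma$. Furthermore, $(z+z')^2=2z\cdot z'$ is proportional to $r'$, and $(\xi J_1(\xi))'=\xi J_0(\xi)$. Hence
\[
r'(-\nabla'^2+\kappa^2)\big[\tilde b(z+z')\big]=\frac{e^{-E_1(r+r')}}{\sigma}\,\partial_{r'}\big[r'F_1(z+z')\big]=-\frac{m_1^2}{8\pi\sigma}\,e^{-E_1(r+r')}J_0\big(m_1\sqrt{2z\cdot z'}\big).
\]
So the second term in \eqref{eq:twoterms} equals $-(\beta/\sigma)S_1\phi_2$.
\end{proof}

For $\xi\in V$ one has $\int e^{-\xi\cdot z'}\,d^3\vz'/(4\pi r')=1/\xi^2$. Since $z^2=0$, one also has $(-z\cdot\partial_\xi)^l(1/\xi^2)=l!\,(2z\cdot\xi)^l/(\xi^2)^{l+1}$. Integrating the power series of $J_0$ term by term, we obtain
\be
\int J_0\big(m\sqrt{2z\cdot z'}\big)\,e^{-\xi\cdot z'}\,\frac{d^3\vz'}{4\pi r'}=\frac1{\xi^2}\exp\Big(-m^2\,\frac{\xi\cdot z}{\xi^2}\Big).
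\label{eq:inversion}
\ee
In particular,
\be
S_je^{-ar}=\frac{m_j^2}{(a+E_j)^2}\exp\Big(-E_jr-\frac{m_j^2\,r}{a+E_j}\Big),\qquad S_je^{-\kappa r}=q_je^{-\kappa r}.
\label{eq:Sexp}
\ee
For later use we note the following. If $\phi=c\,e^{-ar}$ with $c\in\CC^2$, then \eqref{eq:reduction} and \eqref{eq:Sexp} extend by analytic continuation to the connected set
\be
\Re\sigma>0,\qquad\Re a>\Re(\kappa-\sigma/2).
\label{eq:continuation}
\ee

\subsubsection{The spectrum for real $P$.}

Let $\mathcal P_n$ be the space of functions $p(r,\vz)e^{-\kappa r}$ with $p$ a polynomial of degree less than $n$. Let $p$ be homogeneous of degree $n-1$, and put $Up(r,\vz)=(-1)^{n-1}p(r,-\vz)$, so that $U^2=1$.

The function $r\nabla^2[p(r,\vz)]$ is a polynomial in $(r,\vz)$ of degree at most $n-2$. Therefore
\[
L(pe^{-\kappa r})=\big(2\kappa(r\partial_r+1)p-r\nabla^2p\big)e^{-\kappa r}\equiv2\kappa n\,pe^{-\kappa r}\pmod{\mathcal P_{n-1}}.
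\]
Next apply $p(-\partial_{\xi^0},\nabla_{\boldsymbol\xi})$ to \eqref{eq:inversion} at $\xi=(\kappa+E_j,\mathbf 0)$. At this point, the differential of $\xi\mapsto m_j^2\xi/\xi^2$ is $q_j$ times the time reflection. It follows that
\[
S_j(pe^{-\kappa r})\equiv q_j^n\,(Up)\,e^{-\kappa r}\pmod{\mathcal P_{n-1}}.
\]
By Lemma \ref{lem:reduction}, $T_\sigma$ preserves each space $\I\mathcal P_n^2$. On the quotient by $\I\mathcal P_{n-1}^2$ it acts as
\be
\frac{\beta}{n\Delta}\begin{pmatrix}1&-q_1^nU\\-q_2^nU&1\end{pmatrix}.
\label{eq:matrix}
\ee
The eigenvalues of this matrix are exactly $\mu_n^+(s)$ and $\mu_n^-(s)$.

It remains to exclude other spectrum. By \eqref{eq:spacelike}, \eqref{eq:kappa} and the boundedness of $b$ on $V$, the kernels of the diagonal and off-diagonal blocks of $T_\sigma$ with respect to $d^3\vz'$ are bounded by
\[
C\,\frac{e^{-\sigma|\vz-\vz'|/2}}{r'\,|\vz-\vz'|}\qquad\text{and}\qquad C\,\frac{e^{-\sigma(r+r')/2}}{r'},
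\]
respectively. As $L^1(d^3\vz')$-valued functions of $\vz$, these kernels are continuous and vanish at infinity. By the Arzel\`a-Ascoli theorem, $T_\sigma$ is compact with range in $\Y_0:=C_0(\R^3)^2$.

The union of the spaces $\I\mathcal P_n^2$ is dense in $\Y_0$. Indeed, let $\epsilon>0$ and let a finite measure $m$ annihilate all polynomials times $e^{-\epsilon r}$. Then the Fourier transform of $e^{-\epsilon r}m$ is real analytic with vanishing Taylor series, so $m=0$.

Suppose that $\mu\neq0$ is an eigenvalue different from all $\mu_n^\pm(s)$. Its Riesz projection vanishes on every $\I\mathcal P_n^2$, hence on $\Y_0$. But its eigenvectors lie in $\Y_0$, a contradiction. By Lorentz covariance, the theorem holds for all real $P\in V$.

\subsubsection{Continuation to complex $P$.}

Given $P$, let $P(\zeta)=\Re P+\zeta\Im P$. Choose $\delta>0$ such that $\Re P(\zeta)\in V$ on the rectangle $|\Re\zeta|\leq\delta$, $|\Im\zeta|\leq2$. Write $T(\zeta)=T_{P(\zeta)}$ and $\mu_n^\pm(\zeta)=\mu_n^\pm(P(\zeta)^2)$. By \eqref{eq:tube} and \eqref{eq:mu}, these numbers are nonzero and $|\mu_n^\pm(\zeta)|\leq C/n$.

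Modulo compact operators, $T(\zeta)$ is holomorphic and vanishes for real $\zeta$. So it is compact for all $\zeta$. The operator $1-T(\zeta)/\mu_n^\pm(\zeta)$ is not invertible for real $\zeta$. By the analytic Fredholm theorem it is nowhere invertible, so each $\mu_n^\pm(P^2)$ is an eigenvalue of $T_P$.

For the converse we use Vesentini's theorem \cite{vesentini}: the logarithm of the spectral radius $\operatorname{spr}$ of a holomorphic operator family is subharmonic. It applies to
\[
u_l(\zeta)=\frac1l\log\operatorname{spr}\prod_{n=1}^l\big(T(\zeta)-\mu_n^+(\zeta)\big)\big(T(\zeta)-\mu_n^-(\zeta)\big).
\]
These functions are bounded above uniformly in $l$. For real $\zeta$, the known spectrum gives $u_l\leq l^{-1}\log\big((2C)^{2l}/l!^2\big)\to-\infty$. The segment $[-\delta,\delta]$ has positive harmonic measure at $\zeta=i$ in the upper half of the rectangle. Hence $u_l(i)\to-\infty$.

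On the other hand, a spectral value $\mu\neq0$ of $T_P$ different from all $\mu_n^\pm(P^2)$ would give
\[
u_l(i)\geq\frac1l\sum_{n\leq l,\,\pm}\log|\mu-\mu_n^\pm(P^2)|\longrightarrow2\log|\mu|.
\]
So there is no such value. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:main}}

\subsubsection{Location of the poles.}
\label{sec:zeros}

\begin{lemma}
\label{lem:zeros}
If $\mu_n^\pm(s)=1$, then $\Re\sqrt s\leq2\gamma_*$. If $\gamma_*>0$, equality is attained for some $s$ with $n=1$.
\end{lemma}

\begin{proof}
If $m_1m_2=0$, the only candidate is $s=\beta/n-m_1^2-m_2^2$. Then $s_\pm=ns+(n-1)(m_1^2+m_2^2)$, and the claim follows.

Now let $m_1m_2>0$. Put $u=1/q$, $v=u+1/u$ and $v_0=m_1/m_2+m_2/m_1\geq2$. Then $|u|>1$ and $s=m_1m_2(v-v_0)$. The equation $\mu_n^\pm(s)=1$ becomes
\[
H(u):=\frac{n(u-1/u)}{1\pm u^{-n}}=\frac{\beta}{m_1m_2}.
\]
For $n=1$ we have $H(u)=u\mp1$, so $u=\beta/(m_1m_2)\pm1$. The condition $|u|>1$ is admissibility, and the corresponding value of $s$ is $s_\pm$. This settles $n=1$.

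Let $n\geq2$. Choose $\varepsilon=\pm1$ with $\varepsilon\Re u\geq0$, and put $u'=H(u)+\varepsilon$ and $v'=u'+1/u'$. It suffices to prove, for all such $u$, that
\be
|u'|>1\qquad\text{and}\qquad D:=\Re\sqrt{v'-v_0}-\Re\sqrt{v-v_0}\geq0.
\label{eq:claim}
\ee
By complex conjugation we may assume $\Im u\geq0$.

Write $u=e^{\chi+i\varphi}$ with $\chi>0$ and $\varepsilon\cos\varphi\geq0$. Using $|\sin n\varphi|\leq n|\sin\varphi|$, we find
\begin{align*}
2n\,|\sinh(\chi+i\varphi)|^2\;\varepsilon\Re\frac1H&=\varepsilon(1\pm e^{-n\chi}\cos n\varphi)\sinh\chi\cos\varphi\mp\varepsilon\,e^{-n\chi}\cosh\chi\,\sin n\varphi\sin\varphi\\
&\geq-n\sin^2\varphi>-n\,|\sinh(\chi+i\varphi)|^2.
\end{align*}
Thus $\varepsilon\Re(1/H)>-1/2$, which is equivalent to $|u'|>1$.

The integral in \eqref{eq:mu} shows that $\Im H>0$ when $\Im v>0$. Then $\Im v'>0$ too. So $D$ is harmonic in the quadrant $\Im v>0$, $\varepsilon\Re v>0$, and $D\geq-\Re\sqrt{v-v_0}\geq-C(1+|v|)^{1/2}$. By the Phragm\'en-Lindel\"of principle, it is enough to check $\liminf D\geq0$ on the boundary. There are three cases.

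For real $v\leq v_0$ it is clear, since $\Re\sqrt{v-v_0}=0$.

For real $v>v_0$ we have $\varepsilon=1$ and $H(u)\geq u-1$. So $u'\geq u$ and $v'\geq v$.

On the imaginary axis, $u=iy$ with $y>1$, and $H=in(y+1/y)/(1+\eta y^{-n})$ with $\eta\in\{\pm1,\pm i\}$. In all four cases $t:=\Im H/y\geq n\geq2$ and $|\Re H|\leq t$. Consequently,
\[
\Im v'\geq ty-\frac1{ty}\geq t\Im v,\qquad\Re v'\geq-t-2\geq-(t^2-1)v_0.
\]
Let $\rho=\Re\sqrt{v-v_0}>0$, so that $(\Im v)^2=4\rho^2(\rho^2+v_0)$. We get $(\Im v')^2\geq4\rho^2(\rho^2+v_0-\Re v')$, which means $\Re\sqrt{v'-v_0}\geq\rho$. This proves \eqref{eq:claim}.
\end{proof}

The same parametrization yields \eqref{eq:gammareal} and \eqref{eq:stable}; both are immediate if $m_1m_2=0$. For non-real $\beta$, the admissible values of $u$, and hence of $s_\pm$, are non-real. For $\beta<0$ they satisfy $u<-1$, so $s_\pm<0$. For $\beta>0$ the sign $+$ is admissible and gives the larger $u>1$. Finally, if $m_1\geq m_2$, then
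\[
(\beta+m_1m_2)\,s_+=\big(\beta-m_1(m_1-m_2)\big)\big(\beta+m_2(m_1-m_2)\big).
\]

\subsubsection{Decay at high frequencies.}

\begin{lemma}
\label{lem:decay}
$\|T_P\|\leq C(1+|\Im P|)^{-1/4}$, locally uniformly for $\Re P\in V$.
\end{lemma}

\begin{proof}
By covariance we may take $P=(\sigma+i\omega,i\vk)$ with $\sigma>0$. Let $B_P^0$ be the kernel for zero masses. By \eqref{eq:A}, $B_P$ is the convolution of $B_P^0$ with a measure of total variation at most $M_1(\sigma/2)M_2(\sigma/2)$. So it suffices to estimate $\int|B_P^0(z-z')|\,d\nu(z')$ uniformly for $z\in\M$.

Let $u$ be the cosine of the angle between $\vk$ and $\vn$ (any axis will do if $\vk=0$). Put
\[
a=\sigma+i(\omega-\theta|\vk|u),\qquad a'=|\vk|\sqrt{(1-\theta^2)(1-u^2)}.
\]
From \eqref{eq:A0} and a standard Laplace transform \cite[6.616.2]{gr}, for spacelike $w$,
\[
B_P^0(w)=\frac1{8\pi\rho}\int_{\rho/2}^\infty e^{-a\tau}J_0\big(a'\sqrt{\tau^2-\rho^2/4}\big)\,d\tau=\frac{\exp\big(-\frac\rho2\sqrt{a^2+a'^2}\big)}{8\pi\rho\,\sqrt{a^2+a'^2}}.
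\]
Here $\Re\sqrt{a^2+a'^2}\geq\sigma$. Since $\sqrt{1-\theta^2}\geq1-|\theta|$, we have
\[
|\Im a|+a'\geq\ell(\vn):=\sqrt{1-u^2}\;\big||\omega|-|\vk||u|\big|.
\]
Hence $|a^2+a'^2|=|a+ia'|\,|a-ia'|\geq\sigma\max\{\sigma,\ell\}\geq\sigma^{3/2}\ell^{1/2}$. It follows that $|B_P^0(w)|\leq Ce^{-\sigma\rho/2}\rho^{-1}\ell(\vn)^{-1/4}$. By the Cauchy-Schwarz inequality,
\[
\Big(\int|B_P^0(z-z')|\,d\nu(z')\Big)^2\leq C\int\frac{e^{-\sigma|\vz-\vz'|/2}}{|\vz'|^2}\,d^3\vz'\int_{S^2}\ell(\vn)^{-1/2}\,d\vn.
\]
The first factor is bounded uniformly in $\vz$. H\"older's inequality in $u$, with exponents $3$ and $3/2$, bounds the second by $C(|\omega|+|\vk|)^{-1/2}$.
\end{proof}

\subsubsection{Proof of (a).}
\label{sec:parta}

Let $\Omega=\{p\in V:p^2>4\gamma_*^2\}$, an open convex set. By Thm.\ \ref{thm:spectrum}, Lemma \ref{lem:zeros} and \eqref{eq:tube}, $1-T_P$ is invertible for $\Re P\in\Omega$. By Lemma \ref{lem:decay}, the inverse is bounded uniformly in $\Im P$. So
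\[
Q_P=T_P^{20}(1-T_P)^{-1}\qquad\text{satisfies}\qquad\|Q_P\|\leq C(1+|\Im P|)^{-5},
\]
locally uniformly for $\Re P\in\Omega$. By Cauchy's theorem,
\[
\mathcal Q(X)=(2\pi)^{-4}\int e^{(p+ik)\cdot X}\,Q_{p+ik}\,d^4k
\]
does not depend on $p\in\Omega$. Let $\gamma>\gamma_*$. Letting $p$ vary in a small ball around $(2\gamma,\mathbf 0)$, we obtain
\be
\int e^{-2\gamma X^0}\|\mathcal Q(X)\|\,d^4X<\infty.
\label{eq:Qint}
\ee

Let $\phi\in C_c^\infty(\M^2)$ and $\psi=R\phi$. Since $R$ commutes with translations in $X$, the function $\psi$ is smooth in $X$, and it and its $X$-derivatives are exponentially bounded uniformly in $z$. In the variable $X$ it is supported in a translate of $\overline V$. For $\Re P=(\sigma,\mathbf 0)$ with $\sigma$ large, the Laplace transform of $A^{20}\psi$ is therefore defined and equals $Q_P\widehat\phi(P)$. Fourier inversion gives the identity in $\Y$
\[
\psi(X;\,\cdot\,)=\sum_{n<20}(A^n\phi)(X;\,\cdot\,)+\int\mathcal Q(X-X')\,\phi(X';\,\cdot\,)\,d^4X'.
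\]
By \eqref{eq:normA} and \eqref{eq:Qint}, $|\psi(X;z)|\leq Ce^{2\gamma X^0}\|\phi\|_\gamma$ for $\nu$-almost every $z$. By continuity in $X$, the exceptional set can be chosen independent of $X$. Since $\psi=\phi+A\psi$, and $A$ ignores $\nu$-null sets, we conclude that $\|R\phi\|_\gamma\leq C\|\phi\|_\gamma$.

The total variation of a Radon measure is determined by smooth test functions. Hence
\[
\int e^{\gamma(x'^0+y'^0)}\,d|\varrho_{x,y}|(x',y')\leq Ce^{\gamma(x^0+y^0)}\qquad\text{for all }x,y.
\]
So $R$ is bounded on $\Banach_\gamma(\M^2)$ and on its subspace $\Banach_\gamma$. The relations $R(1-A)=(1-A)R=1$ are identities of kernels, so they hold on both spaces.

\subsubsection{Proof of (c) and (b).}

By Lemma \ref{lem:zeros} there is a $\sigma_0$ with $\Re\sigma_0=2\gamma_*$ and $\mu_1^\pm(\sigma_0^2)=1$ for one of the signs. Use \eqref{eq:reduction} with $a=\kappa$, which lies in the range \eqref{eq:continuation}. It provides $c\in\CC^2\setminus\{0\}$ such that
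\[
h=\I(c\,e^{-\kappa r})\qquad\text{satisfies}\qquad T_{\sigma_0}h=h.
\]
By \eqref{eq:kappa}, $h$ decays exponentially. By the symmetry \eqref{eq:form}, $\langle h,\,\cdot\,\rangle$ annihilates the range of $1-T_{\sigma_0}$.

We look for a free solution that this functional does not annihilate. Consider a plane wave $\Phi=e^{i\omega_1x^0+i\omega_2y^0+i\vk\cdot\vz}$ on $(\HM)^2$, where $\vk\neq0$, $\omega_j^2=|\vk|^2+m_j^2$, and the signs of the $\omega_j$ are arbitrary. On the cone, $X^0$ ranges over $[r/2,\infty)$. We use
\[
\int e^{-ar+i\vk\cdot\vz}\,\frac{d^3\vz}{8\pi r}=\frac1{2(a^2+|\vk|^2)},\qquad(\kappa+E_j-i\omega_j)^2+|\vk|^2=2(\kappa+E_j)(E_j-i\omega_j).
\]
This gives
\begin{multline}
\Big\langle h,\int e^{-\sigma_0X^0}\Phi\,dX^0\Big\rangle\\
=\frac1{4(\sigma_0-i\omega_1-i\omega_2)}\bigg[\frac{c_2}{(\kappa+E_1)(E_1-i\omega_1)}+\frac{c_1}{(\kappa+E_2)(E_2-i\omega_2)}\bigg].
\label{eq:pairing}
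\end{multline}
Since $c\neq0$, the bracket changes when one of the $\omega_j$ changes sign. So we can choose the signs such that \eqref{eq:pairing} is nonzero.

Multiply the Cauchy data of $\Phi$ by $\chi_1(\mathbf X)\chi_2(\vz/l)$, where $\chi_1,\chi_2\in C_c^\infty(\R^3)$, $\int\chi_1=1$, and $\chi_2=1$ near $0$. Let $\psi^\free$ be the free solution with these data. Its Fourier representation shows that it is bounded. It also shows that $\int\psi^\free\,d^3\mathbf X\to\Phi$ pointwise as $l\to\infty$, with the bound $C(1+x^0)(1+y^0)$. Write $\widehat\psi^\free(\sigma)$ for the Laplace transform at $P=(\sigma,\mathbf 0)$. By dominated convergence, $\langle h,\widehat\psi^\free(\sigma_0)\rangle\neq0$ for large $l$. Fix such an $l$.

By the analytic Fredholm theorem,
\[
\mathcal F(\sigma)=(1-T_\sigma)^{-1}\,\widehat\psi^\free(\sigma)
\]
is meromorphic for $\Re\sigma>0$. It has a pole at $\sigma_0$, because $\widehat\psi^\free(\sigma_0)$ is not in the range of $1-T_{\sigma_0}$. For large $\Re\sigma$ it equals $\widehat\psi(\sigma)$. For such $\sigma$ and $\varphi\in C_c^\infty(\M)$, the description of $A\psi$ as a density yields
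\[
\lambda\int\varphi\,\mathcal F(\sigma)\,d\nu=\int(\psi-\psi^\free)\,(\Box_x+m_1^2)(\Box_y+m_2^2)\big[e^{-\sigma X^0}\varphi(z)\big]\,d^4x\,d^4y.
\]
Suppose the integral in (c) were finite for some $\gamma<\gamma_*$; we may assume $\gamma>0$. Then the right-hand side would be holomorphic for $\Re\sigma>2\gamma$, for every $\varphi$. This contradicts the pole at $\sigma_0$ and proves (c).

For (b), conjugate $A$ with the weight. This multiplies its kernel by $e^{-2\gamma(X^0-X'^0)}$, and by \eqref{eq:normA} the result is norm continuous in $\gamma>0$. If (b) failed at some $\gamma\leq\gamma_*$, then $1-A$ would be bijective on $\Banach_\gamma$. It would then also be bijective on $\Banach_{\gamma'}$ for some $0<\gamma'<\gamma_*$. The solution just constructed would lie in $\Banach_{\gamma'}$. Its spatial support grows only linearly, so this contradicts (c).

\subsubsection{Proof of (d).}

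Suppose (d) is false. Baire's theorem, applied to the continuous functions vanishing at infinity, gives $C$ and $k$ with
\be
|\varrho_{x,y}|\big((\HM)^2\big)\leq C(1+X^0)^k.
\label{eq:poly}
\ee
By (c), this forces $\gamma_*=0$. In particular, $\lambda$ is real.

Let $\Re\sigma=\epsilon\in(0,1)$. Given $h$ on the cone, let $\psi^\free=1_{[0,1]}(X^0-r/2)\,e^{\sigma X^0}h(z)$ on the cone, and zero elsewhere. Its Laplace transform in $X^0$ is $h$. So the Laplace transform of the solution is $(1-T_\sigma)^{-1}h$, and \eqref{eq:poly} implies
\be
\|(1-T_\sigma)^{-1}h\|_\Y\leq C\epsilon^{-k-1}\,\|e^{\sigma r/2}h\|_\Y.
\label{eq:polyres}
\ee
We construct functions which violate this bound.

\paragraph{Choice of the frequency.}
Let $\sigma=i\omega_0+\epsilon$. If $\beta<0$, take $\omega_0$ slightly larger than $m_1+m_2$. If $\beta>0$, then $m_1\neq m_2$ by \eqref{eq:stable}, and we take $\omega_0$ slightly smaller than $|m_1-m_2|$. In both cases $\Delta$, $\kappa$, $E_j$ and $t_j:=-q_j$ continue holomorphically to a neighborhood of $i\omega_0$. At that point:
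\begin{itemize}
\item $\beta/\Delta$ is positive, and we choose $\omega_0$ so that it exceeds $k+2$;
\item $\kappa\neq0$ and $E_j$ are purely imaginary;
\item $t_j>0$ if $m_j>0$, and $t_1t_2=q^2\leq1$.
\end{itemize}
If $m_j=0$, then $t_j$ vanishes identically and we set its powers to zero. At $\epsilon=0$, the equation
\be
\Delta\,\alpha=\beta\big(1+(t_1t_2)^{\alpha/2}\big)
\label{eq:alpha}
\ee
has a simple real root $\alpha>k+2$, by monotonicity. It continues to a root $\alpha(\epsilon)$ for small $\epsilon$.

\paragraph{Construction of approximate eigenfunctions.}
We use the generating function
\[
e_\eta(r)=\frac{\eta}{(\kappa-\eta)^2}\exp\Big(-\kappa r\,\frac{\kappa+\eta}{\kappa-\eta}\Big).
\]
With $a=\kappa(\kappa+\eta)/(\kappa-\eta)$, it equals $(a^2-\kappa^2)e^{-ar}/4\kappa^3$. Direct differentiation and \eqref{eq:Sexp} give
\[
Le_\eta=2\kappa\,\eta\,\partial_\eta e_\eta,\qquad S_je_\eta=-e_{t_j\eta}.
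\]
Fix $\delta>0$, independent of $\epsilon$, with $\delta\max\{1,|t_1|,|t_2|\}<|\kappa|/10$. Let $\mathcal C$ run from $\delta$ along the real axis towards $0$, once around $0$, and back to $\delta$. If the loop is small enough, all points of $\mathcal C$ satisfy \eqref{eq:continuation}. Put
\[
u=\int_{\mathcal C}\eta^{-\alpha-1}e_\eta\,d\eta.
\]
Integration by parts and the substitution $\eta\to\eta/t_j$ give
\be
Lu=2\kappa\alpha\,u+O(|e^{-\kappa r}|),\qquad\int_{\mathcal C}\eta^{-\alpha-1}e_{t_j\eta}\,d\eta=t_j^\alpha\,u+O(|e^{-\kappa r}|).
\label{eq:quasi}
\ee
These estimates are uniform in $r$ and in small $\epsilon$. Indeed, the remainders are multiples of $e_\delta$ and of $\int_\delta^{t_j\delta}\eta^{-\alpha-1}e_\eta\,d\eta$, and $\Re a\geq\Re\kappa$ on this segment.

By \eqref{eq:alpha}, there is a unit vector $c\in\CC^2$ with
\[
\frac\beta\sigma\begin{pmatrix}1&t_1^\alpha\\t_2^\alpha&1\end{pmatrix}c=2\kappa\alpha\,c.
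\]
Let $f=\I L(cu)\in\Y$ and $h=(1-T_\sigma)f$. Integrate \eqref{eq:reduction} over $\mathcal C$ and insert \eqref{eq:quasi}. The terms proportional to $u$ cancel. With \eqref{eq:kappa} we obtain $\|e^{\sigma r/2}h\|_\Y\leq C$, uniformly in $\epsilon$.

\paragraph{The contradiction.}
Substitute $\eta=\xi/r$ in the definition of $u$. As $r\to\infty$, uniformly for small $\epsilon$,
\[
r^{1-\alpha}e^{\kappa r}\,u(r)\longrightarrow\kappa^{-2}\int\xi^{-\alpha}e^{-2\xi}\,d\xi,
\]
where the integral runs over Hankel's contour. The limit is a nonzero multiple of $1/\Gamma(\alpha)$, hence nonzero. Also $\Re(E_j-\sigma/2-\kappa)=O(\epsilon)$. Evaluating $f$ near $r=1/\epsilon$ therefore gives $\|f\|_\Y\geq C^{-1}\epsilon^{1-\Re\alpha}$. Since $\alpha(0)>k+2$, this contradicts \eqref{eq:polyres} as $\epsilon\to0$. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:L2}}

Let $L^2_{[\tau]}$ be the $L^2$ space of the measure $d^4X\,d\nu$ on $\{0\leq x^0,y^0\leq\tau\}$. Let $L^2_\gamma$ be the $L^2$ space of $e^{-4\gamma X^0}d^4X\,d\nu$ on $(\HM)^2$.

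\paragraph{The trace.}
We claim that, for $\tau\geq1$,
\be
\|\psi\|_{L^2_{[\tau]}}\leq C\tau\sup_{t_1,t_2\leq\tau}\|\psi[t_1,t_2]\|_\Hi.
\label{eq:trace}
\ee
By mollification in space it suffices to prove this for spatially smooth $\psi$; the trace of a general $\psi\in\mathscr C$ is then defined as the limit. Split $\psi=\psi_1+\psi_2$, where the spatial Fourier transform of $\psi_1$ is supported in $|\vk_1|\leq|\vk_2|$ and that of $\psi_2$ in the complement. We have
\[
\sup_{t_1\leq\tau}|\psi_1|^2\leq2\int_0^\tau|\psi_1|\big(|\psi_1|+|\partial_{t_1}\psi_1|\big)\,dt_1.
\]
Integrate this against $d^4y\,d^3\vx/|\vx-\vy|$ and use Hardy's inequality in $\vx$. The result is
\[
\|\psi_1\|^2_{L^2_{[\tau]}}\leq C\int_{[0,\tau]^2}\|\nabla_\vx\psi_1\|_{L^2}\big(\|\psi_1\|_{L^2}+\|\partial_{t_1}\psi_1\|_{L^2}\big)\,dt_1\,dt_2.
\]
On $|\vk_1|\leq|\vk_2|$, all three norms are bounded by $\|\psi[t_1,t_2]\|_\Hi$. The same argument with the particles exchanged applies to $\psi_2$. This proves \eqref{eq:trace}.

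\paragraph{The operator $A$ on traces.}
The free evolution $\mathcal U(t_1,t_2)$ is strongly continuous on $\Hi$, with norm at most $C(1+|t_1|)(1+|t_2|)$. By \eqref{eq:trace}, the map from Cauchy data to the trace of the free solution is bounded from $\Hi$ to $L^2_{[\tau]}$, with norm at most $C\tau^3$. Identify $\Hi$ with its dual by the tensor product of the two symplectic forms, and let $\mathcal E:L^2_{[\tau]}\to\Hi$ be the transposed map.

For $f\in L^2_{[\tau]}$ put $Af=(G_1\otimes G_2)*(\lambda f\,d^4X\,d\nu)$. Duhamel's formula in both times reads
\[
(Af)[t_1,t_2]=\lambda\,\mathcal U(t_1,t_2)\,\mathcal E\big(1_{x^0\leq t_1,\,y^0\leq t_2}\,f\big).
\]
The right-hand side is continuous in $(t_1,t_2)$ and vanishes at $(0,0)$. So $A$ maps $\mathscr C$ to $\mathscr C$, and
\be
\|(Af)[t_1,t_2]\|_\Hi\leq C(1+t_1+t_2)^5\,e^{\gamma(t_1+t_2)}\,\|f\|_{L^2_\gamma}.
\label{eq:duhamel}
\ee
For continuous $f$ of compact support, $Af$ is continuous off the diagonal. Its trace is then its pointwise restriction to the cone.

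\paragraph{The resolvent.}
For $h,f\in L^1(\nu)\cap\Y$ we have
\[
\langle h,(1-T_P)^{-1}f\rangle=\langle f,(1-T_P)^{-1}h\rangle.
\]
This follows from the Neumann series when $(\Re P)^2$ is large, and by analytic continuation for all $\Re P\in\Omega$. By duality, $(1-T_P)^{-1}$ has the same bound on $L^1(\nu)$ as on $\Y$. By the Riesz-Thorin theorem, it has this bound on $L^2(\nu)$ as well. The same holds for $T_P$.

Let $\gamma>\gamma_*$, and let $f$ be continuous with compact support. By Thm.\ \ref{thm:main}(a), applied with a slightly smaller rate, $Rf$ has the Laplace transform $(1-T_P)^{-1}\widehat f(P)$ on $\Re P=(2\gamma,\mathbf 0)$. By Plancherel's theorem and density, $A$ and $R=(1-A)^{-1}$ extend to bounded operators on $L^2_\gamma$. For large $\gamma$ we have $\|A\|<1$ there. By \eqref{eq:trace} and \eqref{eq:duhamel}, this extension of $A$ agrees with the trace of $Af$.

Now let $f$ be the trace of $\psi^\free$. It lies in every $L^2_\gamma$ with $\gamma>0$, with norm at most $C\|\psi^\free[0,0]\|_\Hi$. Then $\psi=\psi^\free+ARf$ is a solution in $\mathscr C$. Applying \eqref{eq:duhamel} with a rate between $\gamma_*$ and $\gamma$ gives \eqref{eq:L2}.

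The trace $f$ of a homogeneous solution satisfies $f=Af$ on each $\{x^0,y^0\leq\tau\}$. It vanishes there, because $\|A\|<1$ for large $\gamma$. This proves uniqueness. Optimality follows from Thm.\ \ref{thm:main}(c), the linear growth of the support and the Cauchy-Schwarz inequality. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:N}}

The first claim follows by summing \eqref{eq:normA} over all pairs. For the converse, the solution operator is bounded by the open mapping theorem. Let $\phi(x_1,x_2)$ be bounded with compact support, and take
\[
\psi^\free=\phi(x_1,x_2)\prod_{k\geq3}1_{B_k}(x_k),
\]
where $B_k$ is the Euclidean unit ball around $(0,\mathbf a_k)$. Fix $\tau$, and place the $\mathbf a_k$ far from each other and from the support of $\phi$. Then, as long as all times are at most $\tau$, only $A^{(12)}$ contributes to the Neumann series. So $\psi=(R\phi)\prod_k1_{B_k}$ in that region.

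Evaluating at $x_k=(0,\mathbf a_k)$ and letting $\tau\to\infty$ gives $\|R\phi\|_\gamma\leq C\|\phi\|_\gamma$. Since each $\varrho_{x,y}$ has compact support in $(\HM)^2$, this extends to all $\phi\in\Banach_\gamma$. Thm.\ \ref{thm:main}(b) yields $\gamma>\gamma_*(m_1,m_2)$. The other pairs are treated in the same way. \hfill$\Box$

\subsection{Proof of Theorem \ref{thm:nocutoff}}

The first claim was proved in Sec.\ \ref{sec:parta}. Let $0<\gamma\leq\gamma_*$. By Lemma \ref{lem:zeros}, there is an $s$ with $\mu_1^\pm(s)=1$ and $\Re\sqrt s\geq2\gamma$. This inequality allows us to write $s=(2\gamma+i\omega)^2+|\vk|^2$ with real $\omega$ and $\vk$.

For $P=(2\gamma+i\omega,i\vk)$, Thm.\ \ref{thm:spectrum} provides $f\neq0$ with $T_Pf=f$. The function $\psi=A(e^{P\cdot X}f)$ lies in $\Banach_\gamma(\M^2)$ and is continuous off the diagonal. It equals $e^{P\cdot X}f$ for $\nu$-almost every $z$. Hence $\psi\neq0$ and $A\psi=\psi$. \hfill$\Box$

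\section{Conclusions}
\label{sec:conclusions}

For two scalar particles, the admissible exponential weights of the light cone equation \eqref{eq:inteq} are now known exactly, for all masses and couplings. The same rate governs bounded and square integrable solutions. Outside the range \eqref{eq:stable}, exponential runaway solutions exist and are excited by smooth, localized data. A physical interpretation of the model has to account for them.

Three questions are not settled here. First, for $N\geq3$ the two conditions in Thm.\ \ref{thm:N} do not match, so the optimal rate is unknown. Second, for $\gamma_*=0$ we have shown that the worst growth is slower than every exponential and is not polynomial, but we have not found its order. The inhomogeneity in Thm.\ \ref{thm:main}(d) is also not claimed to be a free solution. Third, for Dirac particles the Green's functions contain derivatives, which our estimates do not control. The reduction to the two sheets of the light cone may be a useful starting point for that case.

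\end{document}
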